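\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\dH}{\dot H}
\newcommand{\ep}{\varepsilon}
\newcommand{\rl}{\rho_{\mathrm{lin}}}
\newcommand{\ls}{\lesssim}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the asymptotic stability of steady states\\ for the Hartree equation for random fields}
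\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hartree equation for random fields has a large family of Gaussian steady states, among them the Fermi gas at zero temperature. Hadama \cite{H} stated two scattering theorems near these states in dimensions $d\ge3$. We show that both fail as stated, for certain perturbations correlated with the steady state, and we identify a missing necessary condition. We then give a short proof of the corrected theorems, for a wider class of steady states. For perturbations independent of the steady state, every conclusion of \cite{H} is recovered. The main new tool is an elementary $L^4$ estimate, which replaces the quadratic cancellation previously used in three dimensions.
\end{abstract}

\noindent{\bf 2020 MSC} Primary, 35Q40. Secondary, 35B35, 35B40.

\noindent{\bf Keywords---}Hartree equation, Random fields, Scattering, Spherical averages.

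\tableofcontents

\section{Introduction}
The subject of this paper is de Suzzoni's formulation \cite{dS} of the mean-field dynamics of infinitely many fermions,
\begin{equation}\tag{NLH}\label{NLH}
i\partial_tX=-\Delta X+(w*\E|X|^2)X,\qquad X:\R\times\R^d\times\Omega\to\mathbb C .
\end{equation}
Here $\Omega$ is a probability space and $w$ is a finite signed measure. For $f\in L^2(\R^d)$ and $m=w(\R^d)\|f\|_{L^2}^2$, the Wiener integral
\[
Y=Y_f=\int f(\xi)e_\xi\,dW(\xi),\qquad e_\xi(t,x)=e^{ix\cdot\xi-it(m+|\xi|^2)},
\]
is a solution whose law is invariant under translations of $(t,x)$. When $f$ is the indicator function of a ball centered at $0$, it describes the Fermi gas at zero temperature.

Scattering near such states was first proved for density matrices, by Lewin and Sabin \cite{LS} for $d=2$ and by Chen, Hong and Pavlovi\'c \cite{CHP} for $d\ge3$. For \eqref{NLH} with regular $f$, it is due to Collot and de Suzzoni \cite{CS20,CS22}. Hadama \cite{H} addressed rough $f$ through estimates for the propagator of $-\Delta+V(t)$. In dimension three, both \cite{CS22} and \cite{H} rely on a cancellation between two quadratic terms, which goes back to \cite{LS}. The later papers \cite{H2,BHS} treat density matrices in Schatten classes, using orthonormal Strichartz estimates and Christ--Kiselev lemmas in those classes. Their data are of a different kind, and we do not reprove their results.

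\subsection{Main results}
Put $S(t)=e^{-it(m-\Delta)}$ and $DF(t)=-i\int_0^tS(t-\tau)F(\tau)\,d\tau$. The perturbation $Z=X-Y$ solves
\begin{equation}\tag{IVP}\label{IVP}
Z=S(t)Z_0+D(VY)+D(VZ),\qquad V=w*\rho_Z,\qquad \rho_Z=\E|Z|^2+2\Re\E[\ov YZ].
\end{equation}
Unless another order is displayed, norms of random fields are taken with $L^2_\omega$ innermost. Thus $L^p_tL^r_x$ means $L^p_tL^r_xL^2_\omega$, and $H^\sigma$ means $L^2_\omega H^\sigma_x$. Throughout, $d\ge3$, $f\in L^2$ is real and radial, and
\[
s=\frac{d-3}2,\qquad M_a=M_a(f)=\int\frac{|f(\xi)|^2}{|\xi|^a}\,d\xi .
\]

\begin{dfn}
The \emph{linear response} and the \emph{linearized density} are
\[
Lu=2\Re\E[\ov YD((w*u)Y)],\qquad \rl=(1-L)^{-1}\,2\Re\E[\ov YS(t)Z_0].
\]
\end{dfn}
The inverse always exists locally in time (Section 2), and $\rl$ is the density of the solution of the linearization of \eqref{IVP}. The next two theorems correspond to the theorems with the same numbers in \cite{H}.

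\begin{thm}\label{A}
Suppose that $M_1<\infty$, that
\[
w\in L^1\cap\dH^{s-\frac12,1}\cap\dH^{s+\frac14,1}\cap\dH^s\cap\dH^{s+\frac14},
\]
and that $(1-L)^{-1}$ is bounded on $L^2_tL^2_x$. There is $\ep_0>0$ such that, whenever
\[
\|Z_0\|_{H^{1/4}}+\|\rl\|_{L^2_t\dH^{-s}}\le\ep_0,
\]
\eqref{IVP} has exactly one solution $Z\in C(\R,H^{1/4})$ with $\rho_Z\in L^2_t\dH^{-s}$. For this solution, $S(-t)Z(t)$ converges in $H^{1/4}$ as $t\to\pm\infty$.
\end{thm}

\begin{thm}\label{B}
Let $d=3$ and let $w$ be any finite signed measure. Suppose that $M_{3/2}<\infty$ and that $(1-L)^{-1}$ is bounded on $L^2_tL^2_x$. There is $\ep_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\|Z_0\|_{H^{1/2}}+\|\rl\|_{L^2_tL^2_x}\le\ep_0$, then \eqref{IVP} has exactly one solution $Z\in C(\R,L^3_x)$ with $\rho_Z\in L^2_tH^{1/2}$. As $t\to\pm\infty$, $S(-t)Z(t)$ converges in $L^3_x$, and $S(-t)(Z-D(VY))(t)$ converges in $H^{1/2}$.
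\item[(ii)] If in addition $\|\rl\|_{L^2_t\dH^{-1/2}}\le\ep_0$, then $Z\in C(\R,H^{1/2})$, and $S(-t)Z(t)$ converges in $H^{1/2}$ as $t\to\pm\infty$.
\end{enumerate}
\end{thm}

Since $\dH^{1/2}\subset L^3_x$, uniqueness holds in particular in the class $C(\R,\dH^{1/2})$ used in \cite{H}. The assumptions of \cite{H} on $f$ are expressed through $h_f(|x|)=\mathcal F^{-1}[|f|^2](x)$ and
\[
A_\theta[h_f]^2=\int_\R\Big(\int_\R|h_f(\sqrt{u^2+v^2})|\,|u|^\theta du\Big)^2dv .
\]
They imply ours, and the conditions on $\rl$ hold for natural classes of data.

\begin{prop}\label{suff}
{\rm(a)} If $h_f\in L^1$, then $M_1<\infty$. If $d=3$ and $A_\theta[h_f]<\infty$ for some $\theta>0$, then $M_{3/2}<\infty$.

{\rm(b)} If $Z_0$ is independent of $W$, then $\rl=0$. In general, for $f,w$ as in either theorem,
\[
\|\rl\|_{L^2_t\dH^{-s}}\ls\|Z_0\|_{L^2_\omega L^{d'}_x},\qquad\text{and for $d=3$,}\qquad
\|\rl\|_{L^2_t\dH^{-1/2}}\ls\|Z_0\|_{L^2_\omega L^{6/5}_x}.
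\]
\end{prop}

In \cite{H} there is no hypothesis on $\rl$. Instead, $Z_0$ is assumed small in $\dH^{-s-1/2}$. \emph{We do not prove those literal statements, because they are false.}

\begin{prop}\label{nec}
Let $f,w$ be as in one of the two theorems.
\begin{enumerate}
\item[(a)] Let $Z_0\in H^{1/4}$, respectively $H^{1/2}$. If \eqref{IVP} has a solution in the class of Theorem \ref{A}, respectively Theorem \ref{B}(i), then $\rl\in L^2_t\dH^{-s}$.
\item[(b)] Let $f\ne0$ and let $L$ be bounded on $L^2_tL^2_x$, for example $w=0$. Then there are data, arbitrarily small in $\dH^{-s-1/2}\cap\dH^{1/2}$, for which no such solution exists.
\item[(c)] Let $d=3$, $f=e^{-|\xi|^2}$ and $w=c\delta$ with $c\neq0$ small. Then there are data as in Theorem \ref{B}(i), arbitrarily small in $\dH^{-1/2}\cap\dH^{1/2}$, such that $\|Z(t)\|_{\dH^{1/2}}\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{prop}

\begin{rmk}
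The error lies in \cite[Proposition 4.1]{H}. If $U$ has frequency $k$, then $Ue_\xi$ has frequency $k+\xi$, so $|\nabla|^\sigma$ produces $|k+\xi|^\sigma$ and not $|k|^\sigma$.

By (a), the condition $\rl\in L^2_t\dH^{-s}$ cannot be avoided. By (c), scattering in $\dH^{1/2}$ needs some further condition; we do not claim that the one in Theorem \ref{B}(ii) is necessary. By Proposition \ref{suff}, both theorems of \cite{H} hold exactly as stated for $Z_0$ independent of $W$. They also hold for correlated data that are in addition small in $L^2_\omega L^{d'}_x$ (the class of \cite[Remark 1.4]{H}), respectively in $L^2_\omega L^{6/5}_x$. Our conditions on $M_a$ hold for every bounded radial $f\in L^2$.
\end{rmk}

\subsection{Strategy}
Following \cite{LS,H}, we solve for the density. Given a real $\rho$, put $V=w*\rho$ and let $Z[\rho]$ solve the linear equation
\begin{equation}\label{lin}
Z=S(t)Z_0+D(VY)+D(VZ).
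\end{equation}
Inserting \eqref{lin} into $2\Re\E[\ov YZ]$ shows that $\rho=\rho_{Z[\rho]}$ is equivalent to
\begin{equation}\label{fix}
\rho=\Phi(\rho):=\rl+(1-L)^{-1}\CN(\rho),\qquad
\CN(\rho)=\E|Z[\rho]|^2+2\Re\E[\ov YD(VZ[\rho])].
\end{equation}
We expand no further. The last term is estimated through the identity
\begin{equation}\label{dual}
\iint\ov U\,\E[\ov YD(VZ)]\,dx\,dt=\iint V\,\E[\ov{D^*(UY)}Z]\,dx\,dt,
\end{equation}
where $D^*F(t)=i\int_t^\infty S(t-\tau)F(\tau)\,d\tau$ for $t\ge0$. The new observation is that for $d=3$,
\[
\|D(UY)\|_{L^4_tL^4_x}+\|D^*(UY)\|_{L^4_tL^4_x}\ls\|U\|_{L^2_tL^2_x}.
\]
H\"older's inequality then puts each term of $\CN$ in $L^2_tL^2_x$ separately. Thus no cancellation is needed, and one contraction argument proves both theorems. It involves only the free propagator, and it uses no Kato--Ponce inequality, endpoint Strichartz estimate or Schatten class.

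\subsection{Organization}
Sections 2 and 3 concern $L$ and the standard tools. Section 4 contains the estimates for $D(UY)$, and Section 5 the nonlinear estimates. The theorems are proved in Section 6, and Propositions \ref{suff} and \ref{nec} in Section 7. The two half-lines of time do not interact and are handled identically, so from now on $t\ge0$.

\section{Linear response}
The Wiener integral is a linear isometry from $L^2_\xi$ into $L^2_\omega$. For $\phi\in L^2(\R^d)$, Galilean invariance gives
\begin{equation}\label{gal}
S(t-\tau)(\phi Y(\tau))(x)=\int f(\xi)e_\xi(t,x)\,(e^{i(t-\tau)\Delta}\phi)(x-2(t-\tau)\xi)\,dW(\xi).
\end{equation}
Put $G(x)=\int|f|^2e^{-ix\cdot\xi}d\xi$, which is real and even, and $\wh w(k)=\int e^{-ik\cdot x}dw$. For functions, a hat denotes the unitary Fourier transform in $x$. From \eqref{gal} we get the familiar formula \cite{LS,CS20}
\begin{equation}\label{L}
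\wh{Lu}(t,k)=-2\wh w(k)\int_0^t\sin((t-\tau)|k|^2)\,G(2(t-\tau)k)\,\wh u(\tau,k)\,d\tau .
\end{equation}
This is a Volterra operator with bounded kernel, so the Neumann series inverts $1-L$ on $L^2_{t,\rm loc}H^a$ for every $a$. The inverse is causal and commutes with Fourier multipliers in $x$. Hence, if it is bounded on $L^2_tL^2_x$, it is bounded on every $L^2_t\dH^a$.

\begin{rmk}
In \cite{H}, where $h_f\in L^1$, invertibility is checked by bounding the symbol
\[
p(z,k)=1+2\wh w(k)\int_0^\infty e^{-izt}\sin(t|k|^2)G(2tk)\,dt
\]
away from zero for real $z$. This does imply our hypothesis. For $k\ne0$, $p$ is holomorphic in $\operatorname{Im}z<0$, continuous up to the boundary, and tends to $1$ at infinity. By the argument principle, its number of zeros is constant in $k\neq0$, and it is $0$ for large $|k|$. By the maximum principle, $1/p$ is then bounded in the half-plane, uniformly in $k$. Plancherel's theorem for the Laplace transform gives the bound on $(1-L)^{-1}$.
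\end{rmk}

\section{Preliminaries}
Write $u^y=u(\cdot+y)$. For $0<\sigma<1$ we use the Besov norms
\[
\|u\|_{B^\sigma_r}=\|u\|_{L^r_x}+\Big(\int\|u^y-u\|_{L^r_x}^2\frac{dy}{|y|^{d+2\sigma}}\Big)^{1/2},
\]
so that $B^\sigma_2=H^\sigma$. Products are estimated by H\"older's inequality and
\begin{equation}\label{prod}
(uv)^y-uv=(u^y-u)v^y+u(v^y-v).
\end{equation}
The scalar Sobolev embedding, applied to $x\mapsto\|u(x)\|_{L^2_\omega}$, gives
\begin{equation}\label{emb}
B^\sigma_r\subset L^{r_1}_x\qquad\text{if }2\le r\le r_1<\infty\text{ and }\tfrac1{r_1}\ge\tfrac1r-\tfrac\sigma d .
\end{equation}
Let $q=2d/(d-1)$. We use the Strichartz estimates \cite{Caz}
\begin{equation}\label{str}
\|S(t)u\|_{L^4_tL^q_x}\ls\|u\|_{L^2_x},\qquad
\|DF\|_{L^\infty_tL^2_x\cap L^4_tL^q_x}\ls\|F\|_{L^{4/3}_tL^{q'}_x},
\end{equation}
whose usual proof applies to Hilbert-valued functions. They remain true with each $L^r_x$ replaced by $B^\sigma_r$: apply them to differences and use Minkowski's inequality, noting that $4/3<2<4$.

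We also use the Christ--Kiselev lemma \cite{CK}. If $U\mapsto\int K(t,\tau)U(\tau)\,d\tau$ is bounded from $L^2_tE$ to $L^4_tF$, for Banach spaces $E,F$, then so are its truncations to $\tau<t$ and to $\tau>t$. Their norms are larger by at most an absolute factor.

\section{Randomized Strichartz estimates}
For a deterministic function $U(t,x)$, put
\[
T^*U=\int S(-t)(UY)(t)\,dt,\qquad \wt U(\xi,k)=\int e^{it(|k|^2+2k\cdot\xi)}\wh U(t,k)\,dt .
\]
By \eqref{gal},
\begin{equation}\label{T}
T^*U=\int f(\xi)e^{ix\cdot\xi}U_\xi(x)\,dW(\xi),\qquad\text{where }\wh{U_\xi}(k)=\wt U(\xi,k).
\end{equation}
Apart from the hypothesis on $f$, the first lemma is due to Collot and de Suzzoni; see \cite{CS20} and \cite[Proposition 4.7]{CS22}.

\begin{lem}\label{smooth}
Let $M_1<\infty$, $p\in\{4,\infty\}$, $r<\infty$ and $a:=\frac d2-\frac2p-\frac dr\ge0$. Then
\begin{align}
\|T^*U\|_{H^{1/2}}&\ls\|U\|_{L^2_t(\dH^{-1/2}\cap L^2)},\label{T1}\\
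\|S(t)T^*U\|_{L^p_tL^r_x}&\ls M_1^{1/2}\|U\|_{L^2_t\dH^{a-1/2}}.\label{T2}
\end{align}
For $p=4$, \eqref{T2} also holds with $D(UY)$ or $D^*(UY)$ on the left.
\end{lem}

\begin{proof}
By density we may assume that $\wh U$ is compactly supported in $\{k\ne0\}$. Since $d\ge3$, the uniform measure on $\mathbb S^{d-1}$ projects to a bounded density on any line. So for radial $g\ge0$, the image of $g\,d\xi$ under $\xi\mapsto|k|^2+2k\cdot\xi$ has density $\ls|k|^{-1}\int g/|\xi|$. Plancherel's theorem in $t$ gives
\begin{equation}\label{rad}
\int g(\xi)|\wt U(\xi,k)|^2d\xi\ls\frac{\|\wh U(\cdot,k)\|_{L^2_t}^2}{|k|}\int\frac{g(\xi)}{|\xi|}\,d\xi .
\end{equation}
By \eqref{T}, $\|T^*U\|_{H^{1/2}}^2=\iint|f|^2\langle k+\xi\rangle|\wt U|^2$. Using $\langle k+\xi\rangle\ls\langle k\rangle\langle\xi\rangle$ and $g=\langle\xi\rangle|f|^2$, we get \eqref{T1}. Next,
\[
\E|S(t)T^*U(x)|^2=\int|f(\xi)|^2|(e^{it\Delta}U_\xi)(x-2t\xi)|^2d\xi .
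\]
By the Minkowski, Sobolev and Strichartz inequalities, the square of the left side of \eqref{T2} is $\ls\int|f|^2\|U_\xi\|_{\dH^a}^2d\xi$. Now use \eqref{rad} with $g=|f|^2$. The last assertion follows from the Christ--Kiselev lemma.
\end{proof}

The $L^4$ estimate rests on the following inequality, in which $d\eta$ is the uniform probability measure on $\mathbb S^2$. It is a bilinear relative of the $L^{4/3}\to L^4$ bound for spherical means \cite{St}. The proof uses a Cauchy--Schwarz argument familiar from bilinear wave estimates \cite{KM}.

\begin{lem}\label{sph}
Let $\alpha\neq\beta$ be real numbers with $\alpha\beta>0$, and let $\phi,\psi\ge0$ on $\R^3$. Then
\[
\Big\|\int_{\mathbb S^2}\phi(x-\alpha\eta)\psi(x-\beta\eta)\,d\eta\Big\|_{L^2_x}^2\le\frac{\|\phi\|_{L^2}^2\|\psi\|_{L^2}^2}{8\pi\alpha\beta|\alpha-\beta|}.
\]
\end{lem}

\begin{proof}
Expand the square with variables $\eta,\eta'$, and group $\phi(x-\alpha\eta)$ with $\psi(x-\beta\eta')$. By Cauchy--Schwarz and symmetry, the left side is at most
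\[
\iiint\phi(x-\alpha\eta)^2\psi(x-\beta\eta')^2\,d\eta\,d\eta'dx=\iint\phi(x)^2\psi(x+z)^2P(z)\,dz\,dx,
\]
where $P$ is the density of $z=\alpha\eta-\beta\eta'$. This density is radial, and $|z|^2$ is uniformly distributed on $[(\alpha-\beta)^2,(\alpha+\beta)^2]$. Hence $P(z)=(8\pi\alpha\beta|z|)^{-1}$ on its support, where $|z|\ge|\alpha-\beta|$.
\end{proof}

\begin{prop}\label{L4}
For $d=3$,
\[
\|D(UY)\|_{L^4_tL^4_x}+\|D^*(UY)\|_{L^4_tL^4_x}\ls M_{3/2}^{1/2}\|U\|_{L^2_tL^2_x}.
\]
\end{prop}

\begin{proof}
Fix $t$ and let $\phi_\tau=|e^{i(t-\tau)\Delta}U(\tau)|$, whose $L^2$ norm is $u(\tau):=\|U(\tau)\|_{L^2}$. By \eqref{gal},
\[
\E|D(UY)(t,x)|^2\le2\iint_{0<\tau'<\tau<t}\int|f(\xi)|^2\phi_\tau(x-2(t-\tau)\xi)\,\phi_{\tau'}(x-2(t-\tau')\xi)\,d\xi\,d\tau'd\tau .
\]
Take the $L^2_x$ norm and apply Lemma \ref{sph} on each sphere $|\xi|=\text{const}$:
\[
\|D(UY)(t)\|_{L^4_x}^2\ls M_{3/2}\iint_{0<\tau'<\tau<t}\frac{u(\tau)u(\tau')\,d\tau'd\tau}{\sqrt{(t-\tau)(t-\tau')(\tau-\tau')}}\le M_{3/2}\,I(u\,Iu)(t).
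\]
Here $I$ is convolution with $|t|^{-3/4}$, and we used $t-\tau'\ge\sqrt{(t-\tau)(\tau-\tau')}$. By the Hardy--Littlewood--Sobolev inequality, $I$ maps $L^{4/3}$ to $L^2$ and $L^2$ to $L^4$. Therefore
\[
\|I(u\,Iu)\|_{L^2}\ls\|u\|_{L^2}\|Iu\|_{L^4}\ls\|u\|_{L^2}^2 .
\]
For $D^*$, integrate over $t<\tau<\tau'$ instead.
\end{proof}

\begin{cor}\label{bes}
If $M_1<\infty$, then $\|D(VY)\|_{L^4_tB^{1/4}_q}\ls\|V\|_{L^2_t(\dH^{-1/2}\cap L^2)}$. If $d=3$ and $M_{3/2}<\infty$, then $\|D(VY)\|_{L^4_tB^{1/2}_4}\ls\|V\|_{L^2_tH^{1/2}}$.
\end{cor}

\begin{proof}
Keeping $m$ fixed, we have
\[
D(VY_f)^y-D(VY_f)=D((V^y-V)Y_f)+D\big(V^yY_{(e^{iy\cdot\xi}-1)f}\big).
\]
By \eqref{gal}, the $L^2_\omega$ norm of the last term can only increase if $(e^{iy\cdot\xi}-1)f$ is replaced by the radial function $f_y=\min(2,|y||\xi|)|f|$. Apply Lemma \ref{smooth} with $(p,r)=(4,q)$, respectively Proposition \ref{L4}, to both terms. Then integrate in $y$, using Minkowski's inequality and
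\[
\int M_a(f_y)\,|y|^{-d-2\sigma}dy=C\,M_{a-2\sigma}(f).
\]
Here $(a,\sigma)=(1,\frac14)$ or $(\frac32,\frac12)$, so the right side is $CM_{1/2}<\infty$.
\end{proof}

\section{Nonlinear analysis}
We work in the following spaces, with $\CR$ for densities and $\CX$ for fields.
\[
\begin{array}{llll}
\text{Theorem \ref{A}:}&\sigma=\frac14,&\CR=L^2_t\dH^{-s},&\CX=L^4_tB^{1/4}_q;\\[3pt]
\text{Theorem \ref{B}:}&\sigma=\frac12,&\CR=L^2_tH^{1/2},&\CX=L^4_tB^{1/2}_3+L^4_tB^{1/2}_4.
\end{array}
\]
In both cases $L^4_tB^\sigma_q\subset\CX$.

\begin{prop}\label{non}
Under the assumptions of either theorem, with $V=w*\rho$,
\begin{align}
\|D(VY)\|_\CX&\ls\|\rho\|_\CR,\label{n1}\\
\|D(VZ)\|_\CX\ls\|VZ\|_{L^{4/3}_tB^\sigma_{q'}}&\ls\|\rho\|_\CR\|Z\|_\CX,\label{n2}\\
\|\E[\ov ZZ']\|_\CR&\ls\|Z\|_\CX\|Z'\|_\CX,\label{n3}\\
\|\E[\ov YD(VZ)]\|_\CR&\ls\|\rho\|_\CR\|Z\|_\CX.\label{n4}
\end{align}
\end{prop}
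The first inequality in \eqref{n2} is \eqref{str}. We prove the others case by case.

\subsection{General case}
The functions $|k|^{s-1/2}\wh w$ and $|k|^{s+1/4}\wh w$ are bounded. Also $V=(|\nabla|^sw)*(|\nabla|^{-s}\rho)$ with $|\nabla|^sw\in H^{1/4}$. Plancherel's theorem and Young's inequality therefore give
\begin{equation}\label{V}
\|V\|_{\dH^{-1/2}}+\|V\|_{B^{1/4}_2}+\|V\|_{B^{1/4}_\infty}\ls\|\rho\|_{\dH^{-s}}.
\end{equation}
With Corollary \ref{bes}, this proves \eqref{n1}. It also controls $V$ in $B^{1/4}_d$, so \eqref{n2} follows from \eqref{prod} and $\frac1{q'}=\frac1d+\frac1q$.

Let $\frac1r=\frac12+\frac sd$. Then $L^r\subset\dH^{-s}$, and $B^{1/4}_q\subset L^{2r}_x$ because $\frac1{2r}=\frac1q-\frac1{4d}$. This gives \eqref{n3}. Finally, by Lemma \ref{smooth}, the right side of \eqref{dual} is bounded by
\[
\|V\|_{L^2_tL^2_x}\|D^*(UY)\|_{L^4_tL^{2d}_x}\|Z\|_{L^4_tL^q_x}\ls\|\rho\|_\CR\|U\|_{L^2_t\dH^s}\|Z\|_\CX,
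\]
which is \eqref{n4}.\qed

\subsection{3D case}
Now $q=3$ and $\|V\|_\CR\ls\|\rho\|_\CR$, so \eqref{n1} is Corollary \ref{bes}. By \eqref{emb}, $H^{1/2}\subset L^2\cap L^3$, and both $B^{1/2}_3$ and $B^{1/2}_4$ embed in $L^4_x\cap L^6_x$. Thus \eqref{n2} and \eqref{n3} follow from \eqref{prod} and H\"older's inequality with, respectively,
\[
\tfrac23=\tfrac12+\tfrac16=\tfrac13+\tfrac13=\tfrac5{12}+\tfrac14,\qquad\qquad\tfrac12=\tfrac13+\tfrac16=\tfrac14+\tfrac14 .
\]
By Proposition \ref{L4} and Lemma \ref{smooth}, the right side of \eqref{dual} is bounded by each of
\begin{align*}
\|V\|_{L^2_tL^2_x}\|D^*(UY)\|_{L^4_tL^4_x}\|Z\|_{L^4_tL^4_x}&\ls\|\rho\|_\CR\|U\|_{L^2_tL^2_x}\|Z\|_\CX,\\
\|V\|_{L^2_tL^2_x}\|D^*(UY)\|_{L^4_tL^3_x}\|Z\|_{L^4_tL^6_x}&\ls\|\rho\|_\CR\|U\|_{L^2_t\dH^{-1/2}}\|Z\|_\CX.
\end{align*}
This proves \eqref{n4}.\qed

\medskip
The next lemma is needed only for Theorem \ref{B}(ii). Call a curve $v$ in a Hilbert space \emph{admissible} if $\|v(0)\|\le1$ and $\|v(t')-v(t)\|^2\le\int_t^{t'}\gamma$ for all $t<t'$, for some $\gamma\ge0$ with $\int_0^\infty\gamma\le1$.

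\begin{lem}\label{low}
Let $d=3$ and $M_{3/2}<\infty$. Let $V$ be real with $\|V\|_{L^2_t(\dH^{-1/2}\cap L^2)}\le1$, and let $Z(t)=S(t)v(t)$ with $v$ admissible in $L^2_xL^2_\omega$. Then
\[
\|\E|Z|^2\|_{L^2_t\dH^{-1/2}}+\|\E[\ov YD(VZ)]\|_{L^2_t\dH^{-1/2}}\ls1 .
\]
\end{lem}

\begin{proof}
Put $\Lambda(u,v)=\iint V\,\E[S(t)T^*u\;\ov{S(t)v}]\,dx\,dt$, where $u\in L^2_tL^2_x$ has frequencies in $|k|\le\mu$.

\emph{Step 1: constant curves.} We claim that for fixed $u$ and $v$,
\begin{equation}\label{tri}
|\Lambda(u,v)|\ls\mu^{5/8}\|u\|_{L^2_tL^2_x}\|V\|_{L^2_t\dH^{-1/2}}\|v\|_{L^2_x}.
\end{equation}
Write the orthogonal projection of $v$ onto the Wiener integrals as $\int v_\xi\,dW(\xi)$. Put
\[
N(\zeta)=\Big\|\int S(-t)(Ve_\zeta)\,dt\Big\|_{L^2}=\|\wt V(\zeta,\cdot)\|_{L^2}.
\]
By \eqref{T}, $|\Lambda|\ls\iint|\wt u(\xi,k)|\,|f(\xi)|N(\xi+k)\|v_\xi\|_{L^2}\,d\xi\,dk$. The first factor depends only on $k$ and $\lambda=|k|^2+2k\cdot\xi$. Apply Cauchy--Schwarz in $(\lambda,k)$, and then on each plane $\{\xi:\lambda=\text{const}\}$:
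\[
|\Lambda|^2\ls\|u\|^2_{L^2_tL^2_x}\|v\|_{L^2_x}^2\sup_{\xi'}\int|f(\xi)|^2\int_{|k|\le\mu}N(\xi+k)^2\,\delta(k\cdot(\xi-\xi'))\,dk\,d\xi .
\]
Denoting the space-time Fourier transform of $V$ by $\mathcal FV$, we have
\[
N(\zeta)^2=\iint|\mathcal FV(\lambda,l)|^2\,\delta(\lambda-|l|^2-2l\cdot\zeta)\,d\lambda\,dl .
\]
So $N^2$ is a superposition of the plane measures $\delta(n\cdot\zeta-c)$, $|n|=1$, with total weight $C\|V\|^2_{L^2_t\dH^{-1/2}}$. For one such measure, the $k$-integral runs over a segment of length at most $2\mu$, and is at most
\[
2\mu\,|n\times(\xi-\xi')|^{-1}\,\one_{|n\cdot\xi-c|\le\mu}.
\]
We average this over $\xi=r\eta$, $\eta\in\mathbb S^2$. The slab has measure at most $\mu/r$. The projection of $d\eta$ to $n^\perp$ has density $C(1-|y|^2)^{-1/2}$ on the unit disc, which gives mass $O(\varrho^{3/2})$ to any disc of radius $\varrho$. Hence $|n\times(r\eta-\xi')|^{-1}$ has $L^{4/3}(d\eta)$ norm $O(1/r)$. By H\"older's inequality the average is $O((\mu/r)^{5/4})$. Since $M_{5/4}<\infty$, \eqref{tri} follows.

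\emph{Step 2: admissible curves.} We use the decomposition into step functions familiar from the spaces $U^p$, $V^p$ \cite{HHK}. Take nested partitions of $[0,\infty)$ into $2^j$ intervals, each with $\int\gamma\le2^{-j}$. Freeze $v$ at the left endpoints and subtract consecutive approximations. This gives $v=\sum_{j\ge0}v_j$, where $v_j$ has $2^j$ steps and $\|v_j(t)\|\ls2^{-j/2}$.

Let $U$ have frequencies in $|k|\le\mu$, with $\|U\|_{L^2_tL^2_x}=1$. Then $D^*(UY)(t)=iS(t)T^*u(t)$ for the admissible curve $u(t)=\one_{(t,\infty)}U$, which we decompose in the same way as $\sum_iu_i$. Applying \eqref{T2} and \eqref{str} on each step gives
\[
\|S(t)T^*u_i(t)\|_{L^4_tL^6_x}\ls2^{-i/4},\qquad\|S(t)v_j(t)\|_{L^4_tL^3_x}\ls2^{-j/4}.
\]
Thus $\|Z\|_{L^4_tL^3_x}\ls1$, which bounds $\E|Z|^2$ because $L^{3/2}\subset\dH^{-1/2}$. H\"older's inequality also gives $|\Lambda(u_i,v_j)|\ls2^{-(i+j)/4}$.

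On the other hand, $u_i$ and $v_j$ are both constant on each of at most $2^i+2^j$ intervals. Apply \eqref{tri} with $V$ restricted to each interval, and sum by Cauchy--Schwarz:
\[
|\Lambda(u_i,v_j)|\ls\mu^{5/8}2^{-(i+j)/2}(2^i+2^j)^{1/2}\ls\mu^{5/8}.
\]
Combining the two bounds with exponents $\frac1{10}$ and $\frac9{10}$, we get $\sum_{i,j}|\Lambda(u_i,v_j)|\ls\min(1,\mu^{9/16})$. By \eqref{dual}, this bounds the $L^2_tL^2_x$ norm of the part of $\E[\ov YD(VZ)]$ with $|k|\le\mu$. Since $\frac9{16}>\frac12$, we can sum over dyadic $\mu$.
\end{proof}

\section{Proof of the main results}
Let $E=L^2_x$ for Theorem \ref{A} and $E=L^3_x$ for Theorem \ref{B}.

\begin{lem}\label{linear}
Let $Z_0\in H^\sigma$ and let $\rho\in\CR$ be real, of any size. Then \eqref{lin} has a solution $Z=Z[\rho]\in\CX\cap C_tE$, and on each $[0,t_1]$ it is the only solution in $C([0,t_1],E)$. As $t\to\infty$, $S(-t)Z$ converges in $E$ and $S(-t)(Z-D(VY))$ converges in $H^\sigma$. If $V\in L^2_t\dH^{-1/2}$, then $Z\in C_tH^\sigma$ and $S(-t)Z$ converges in $H^\sigma$.
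\end{lem}

\begin{proof}
By \eqref{n2}, we can split $[0,\infty)$ into consecutive intervals $I_1,\dots,I_n$ such that each map $P_jZ=D(\one_{I_j}VZ)$ has norm at most $\frac12$ on $\CX$. Since $P_iP_j=0$ for $i<j$, the operator $1-\sum P_j=(1-P_1)\cdots(1-P_n)$ is invertible. With \eqref{str} and \eqref{n1}, this gives a solution in $\CX$. It satisfies
\begin{equation}\label{prof}
S(-t)Z(t)=Z_0-iT^*(\one_{[0,t]}V)-i\int_0^tS(-\tau)(VZ)(\tau)\,d\tau .
\end{equation}
By \eqref{str} and \eqref{n2}, the last term is continuous and convergent in $H^\sigma$. By \eqref{T1}, so is the middle term if $V\in L^2_t\dH^{-1/2}$. In the setting of Theorem \ref{A} this always holds, by \eqref{V}.

In the setting of Theorem \ref{B}, use \eqref{T2} with $(p,r)=(\infty,3)$. It shows that the middle term converges in $L^3_x$. It also shows that $D(VY)\in C_tL^3_x$, by approximating $V$ in $L^2_tL^2_x$ by elements of $L^2_t(\dH^{-1/2}\cap L^2)$.

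The difference $u$ of two solutions satisfies $u=D(Vu)$. If $E=L^2_x$, then $V\in L^2_tL^\infty_x$ and Gronwall's lemma gives $u=0$. If $E=L^3_x$, apply $\|D(Vu)\|_{L^4_tL^3_x}\ls\|V\|_{L^2_tL^3_x}\|u\|_{L^4_tL^3_x}$ on successive short intervals.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{A} and \ref{B}]
By Lemma \ref{linear}, the solutions of \eqref{IVP} in $C_tE$ with density in $\CR$ correspond exactly to the fixed points of $\Phi$ in $\CR$.

\emph{Existence.} The dual of \eqref{T2} with $(p,r)=(\infty,2)$ gives $\|\rl\|_{L^2_t\dH^{1/2}}\ls\|Z_0\|_{L^2_x}$. So in both theorems $\|\rl\|_\CR\le R/4$, where $R=C_1\ep_0$ and $C_1$ is a large constant. For two pairs $(\rho,Z_0)$ and $(\rho',Z_0')$,
\[
Z-Z'=S(t)(Z_0-Z_0')+D((V-V')(Y+Z'))+D(V(Z-Z')).
\]
Consider the set $\{\|\rho\|_\CR\le R,\ \|Z_0\|_{H^\sigma}\le\ep_0\}$ with $\ep_0$ small. By \eqref{n1} and \eqref{n2}, on this set $\|Z\|_\CX\ls R$ and $(\rho,Z_0)\mapsto Z$ has Lipschitz constant $O(1)$. By \eqref{n3} and \eqref{n4},
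\begin{equation}\label{lip}
\|\CN\|_\CR\ls R^2,\qquad(\rho,Z_0)\mapsto\CN\in\CR\text{ has Lipschitz constant }O(R).
\end{equation}
Hence $\Phi$ is a contraction on the ball of radius $R$, with values in the ball of radius $R/2$.

\emph{Uniqueness.} Let $\rho\in\CR$ be any fixed point, and put $\rho_t=\one_{[0,t]}\rho$. Since $Z[\cdot]$ and $(1-L)^{-1}$ are causal, $\rho_t=\one_{[0,t]}\Phi(\rho_t)$. So $\|\rho_t\|_\CR\le R$ implies $\|\rho_t\|_\CR\le R/2$. This norm is continuous in $t$ and vanishes at $t=0$. Therefore $\|\rho\|_\CR\le R/2$, and $\rho$ is the fixed point found above.

\emph{Scattering.} Lemma \ref{linear} now gives Theorems \ref{A} and \ref{B}(i). For Theorem \ref{B}(ii), let $\CR'=\CR\cap L^2_t\dH^{-1/2}$, so that $\|\rl\|_{\CR'}\le R/2$. Suppose $\|\rho\|_{\CR'}\le R$. By \eqref{prof}, \eqref{T2} and \eqref{n2}, the curve $v(t)=S(-t)Z[\rho](t)$ satisfies
\[
\|v(t')-v(t)\|_{L^2_x}\ls\|\one_{[t,t']}\rho\|_{\CR'}.
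\]
Thus $v/(CR)$ is admissible, and Lemma \ref{low} gives $\|\CN(\rho)\|_{\CR'}\ls R^2$. So $\Phi$ preserves $\{\|\rho\|_{\CR'}\le R\}$, which is closed in $\CR$ by Fatou's lemma. The fixed point lies in this set. Hence $V\in L^2_t\dH^{-1/2}$, and the last part of Lemma \ref{linear} applies.
\end{proof}

\section{Proof of the propositions on the hypotheses}
\begin{proof}[\bf Proof of Proposition \ref{suff}]
(a) Let $0<a<d$. Write $|\xi|^{-a}=C\int_0^\infty e^{-\lambda|\xi|^2}\lambda^{a/2-1}d\lambda$ and apply Parseval's formula to each Gaussian. This gives $M_a\ls\int_0^\infty|h_f(r)|r^{a-1}dr$, which settles the case $a=1$.

Let $\Gamma(v)$ be the inner integral in $A_\theta[h_f]$. Restricting it to $u\ge v>0$ gives $\Gamma(v)\ge v^\theta\int_{2v}^\infty|h_f|$. Therefore
\[
\int_4^\infty|h_f(r)|r^{1/2}dr\ls\int_1^\infty v^{-1/2}\int_{2v}^\infty|h_f(r)|\,dr\,dv\le\int_1^\infty v^{-1/2-\theta}\Gamma(v)\,dv\ls A_\theta[h_f].
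\]
Since $h_f$ is bounded, $M_{3/2}<\infty$.

(b) The first claim holds because $Y$ is centered. Since $T^*U(x)$ is Gaussian, for $2\le r<\infty$ we have
\[
\|T^*U\|_{L^2_\omega L^r_x}\le\|T^*U\|_{L^r_xL^r_\omega}\ls\|T^*U\|_{L^r_xL^2_\omega}.
\]
Use \eqref{T2} at $t=0$, with $p=\infty$ and $r=d$ or $r=6$. The dual estimates bound $\E[\ov YS(t)Z_0]$, and hence $\rl$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{nec}]
(a) By Lemma \ref{linear}, $Z=Z[\rho_Z]\in\CX$. Then \eqref{fix} and Proposition \ref{non} give $\rl=\rho_Z-(1-L)^{-1}\CN(\rho_Z)\in\CR$.

(b) Choose $\kappa>0$ such that $f_1=f\one_{2\kappa\le|\xi|\le4\kappa}\ne0$. For real $\phi\in L^2$ with frequencies in $|k|\le\kappa$, take
\[
Z_0=\phi\int f_1(\xi)e^{ix\cdot\xi}\,dW(\xi).
\]
The frequencies of $Z_0$ have modulus between $\kappa$ and $5\kappa$, so $\|Z_0\|_{\dH^a}\sim\|\phi\|_{L^2}$ for every $a$. Put $G_1(x)=\int f_1^2e^{-ix\cdot\xi}d\xi$. By \eqref{gal}, the function $K\phi:=2\Re\E[\ov YS(t)Z_0]$ is given by
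\[
\wh{K\phi}(t,k)=\chi(t,k)\wh\phi(k),\qquad\chi(t,k)=2\cos(t|k|^2)G_1(2tk).
\]
Moreover,
\[
b(k):=\int_0^\infty\chi(t,k)^2dt\sim|k|^{-1}\qquad(0<|k|\le\kappa).
\]
The lower bound comes from the range $t|k|\ll1$, since $G_1(0)>0$. The upper bound follows from Plancherel's theorem and the density bound preceding \eqref{rad}.

Now choose $\phi$ small in $L^2$ but not in $\dH^{-1/2}$. Then $K\phi\notin L^2_tL^2_x$, and so $K\phi\notin L^2_t\dH^{-s}$, as its frequencies are bounded. Since $K\phi=(1-L)\rl$ and $L$ is bounded, $\rl\notin L^2_t\dH^{-s}$. By (a), there is no solution in the stated class.

(c) By \eqref{L}, the bound $|\sin x|\le|x|$ and Young's inequality, $\|L\|=O(|c|)$. Take data as in (b), with $\phi$ in the Banach space $B$ of real elements of $\dH^{-1/2}$ with frequencies in $|k|\le\kappa$. Then $K:B\to\CR$ is bounded. It has the bounded left inverse $\Pi$ defined by
\[
\wh{\Pi\rho}(k)=\one_{|k|\le\kappa}\,b(k)^{-1}\int_0^\infty\chi(t,k)\wh\rho(t,k)\,dt .
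\]
By \eqref{fix} and \eqref{lip}, the map $\phi\mapsto\Pi\rho_Z-\phi$ vanishes at $0$ and has Lipschitz constant at most $\frac12$ near $0$, if $c$ is small. So the image of any small ball under $\phi\mapsto\Pi\rho_Z$ contains a ball. We may therefore choose $\phi$ arbitrarily small with $\Pi\rho_Z\notin\dH^{-1}$. Since $V=c\rho_Z$, this means
\begin{equation}\label{bad}
\int_0^\infty\chi(t,k)\wh V(t,k)\,dt\notin L^2(|k|\le\kappa).
\end{equation}

Let $U=\one_{[0,t]}V$ and $F(k)=\int f_1(\xi)^2\wt U(\xi,k)\,d\xi$. As $V$ is real, $F(k)+\ov{F(-k)}=\int_0^t\chi\wh V\,d\tau$. By \eqref{T} and Cauchy--Schwarz,
\[
\|D(VY)(t)\|_{\dH^{1/2}}^2=\iint|f|^2|k+\xi|\,|\wt U|^2\,d\xi\,dk\gtrsim\int_{|k|\le\kappa}|F(k)|^2dk .
\]
The right side tends to infinity by \eqref{bad} and Fatou's lemma. Since $Z-D(VY)$ stays bounded in $H^{1/2}$, the claim follows.
\end{proof}

\end{document}
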